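\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ib}{\bar{\imath}}
\newcommand{\jb}{\bar{\jmath}}
\newcommand{\U}{{\rm U}}
\newcommand{\ZZ}{{\rm Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sgn}{{\rm sgn}\,}
\newcommand{\Sym}{\mathfrak S}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Casimir elements for $\gl(m|n)$ from quasideterminants:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Molev and Retakh which expresses,
in terms of quasideterminants, the Casimir elements for $\gl(m|n)$
corresponding to the elementary, complete and power sums supersymmetric
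functions. Centrality is read off from the linear equations satisfied by the
last column of an inverse matrix, without the use of Yangians or
determinants. We also give a direct proof of the quasideterminant
decomposition of the quantum Berezinian.
\end{abstract}

\section{Introduction}\label{sec:int}

The {\it quasideterminants\/} of Gelfand and Retakh~\cite{gr} take the place
of ratios of minors for matrices with noncommuting entries. Gelfand, Krob,
Lascoux, Leclerc, Retakh and Thibon~\cite[Section~7.4]{gkllrt} used them to
attach symmetric functions to such a matrix and to obtain Casimir elements
for $\gl(n)$. Molev and Retakh~\cite{mr} carried this construction over to
the Lie superalgebra $\gl(m|n)$. Their proof takes from Nazarov~\cite{n91}
the centrality of the quantum Berezinian $B(t)$; see \cite{n20} for the
details of that result. It then factorizes $B(t)$ by applying two
homomorphisms to known decompositions of the quantum determinant of the
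Yangian.

The simplest earlier proof of the centrality that we know is due to
Gow~\cite{g}. It uses the Gauss decomposition in the super Yangian, the shift
embeddings, an isomorphism between the Yangians for $\gl(m|n)$ and
$\gl(n|m)$, the centrality theorem in the even case
\cite[Theorem~7.2]{bk}, and a separate calculation for $\gl(1|1)$.
Tsymbaliuk~\cite{t} treated arbitrary parity sequences by means of the
Drinfeld presentation; see also \cite{ch}. The factorization was extended to
Manin matrices in \cite{mra} and \cite{hm}.

In this paper we prove the main theorem of \cite{mr} (Theorem~\ref{thm:casim}
below) from the commutation relations of $\gl(m|n)$. As in the work of
Brundan and Kleshchev~\cite{bk} and Gow~\cite{g}, we test a product of
quasideterminants against the simple root vectors, so that only two adjacent
factors matter, and we pass to negative roots by transposition. The
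simplification lies in the treatment of these two factors
(Lemma~\ref{lem:key}). The identities we need are of Drinfeld type, but we
obtain each of them by solving one linear system, and the same calculation
serves for even and odd roots. This replaces all the Yangian tools listed
above. The argument concerns the enveloping algebra, which is the setting of
\cite{mr}; we do not reprove the more general Yangian statements of
\cite{g,n91,t}. The only results we quote are the Harish-Chandra isomorphism
and the fact that the power sums generate the supersymmetric polynomials.
They are needed just to conclude that our elements generate the whole center.

The Berezinian plays no role in this proof. In the last section we identify
it with the product of quasideterminants by row and column operations
(Theorem~\ref{thm:decomp}). This recovers the other theorem of \cite{mr},
together with the centrality of $B(t)$.

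\section{Preliminaries}\label{sec:pre}

Put $N=m+n$. Set $\ib=0$ for $i\leq m$ and $\ib=1$ for $i>m$, and write
$s_i=(-1)^{\ib}$. The complex algebra $\U=\U(\gl(m|n))$ has generators
$E_{ij}$ of parity $\ib+\jb$, where $1\leq i,j\leq N$, and defining relations
\begin{equation}\label{commrel}
[E_{ij},E_{kl}]=\delta_{kj}E_{il}
-(-1)^{(\ib+\jb)(\bar k+\bar l)}\,\delta_{il}E_{kj}.
\end{equation}
Brackets denote supercommutators throughout. We let $\U_k$ be the subalgebra
generated by the $E_{ij}$ with $i,j\leq k$.

Let $\xi$ be a highest vector of weight $(\la_1,\dots,\la_N)$, so that
$E_{ii}\,\xi=\la_i\,\xi$ and $E_{ij}\,\xi=0$ for $i<j$. An element $z$ of the
center $\ZZ(\gl(m|n))$ of $\U$ multiplies $\xi$ by a polynomial $\chi(z)$ in
the variables
\[
x_i=\la_i-i+1\quad(1\leq i\leq m),\qquad
y_j=\la_{m+j}+m-j\quad(1\leq j\leq n).
\]
The map $\chi$ is the {\it Harish-Chandra isomorphism\/} from
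$\ZZ(\gl(m|n))$ onto the algebra of {\it supersymmetric polynomials\/}; see
\cite{s} or \cite[Section~2.2]{cw}. These are the polynomials which are
symmetric in the $x_i$ and in the $y_j$ and become independent of $c$ under
the substitution $x_m=c$, $y_n=-c$. The {\it elementary\/}, {\it complete\/}
and {\it power sums\/} supersymmetric functions are given by
\begin{gather}
e(t)=1+\sum_{k\geq1}e_k\,t^k
=\frac{(1+tx_1)\cdots(1+tx_m)}{(1-ty_1)\cdots(1-ty_n)},\label{e}\\
1+\sum_{k\geq1}h_k\,t^k=e(-t)^{-1},\qquad
\sum_{k\geq1}p_k\,t^{k-1}=\frac{e'(-t)}{e(-t)}.\label{hp}
\end{gather}
Thus $p_k=\sum_i x_i^k+(-1)^{k-1}\sum_j y_j^k$. The $p_k$ generate the
algebra of supersymmetric polynomials \cite{st}. By \eqref{hp}, so do the
$e_k$ and so do the $h_k$.

The diagonal quasideterminants of a square matrix $A$ are
$|A|_{kk}=\big((A^{-1})_{kk}\big)^{-1}$, whenever these inverses exist.
Let $\wh E^{(k)}$ be the $k\times k$ matrix with the entries
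$\wh E_{ij}=s_jE_{ij}$, $i,j\leq k$. Matrices are multiplied by the ordinary
rule, with no additional signs. Working with formal Laurent series in
$u^{-1}$, set
\[
X^{(k)}(u)=u+\wh E^{(k)},\qquad R^{(k)}(u)=X^{(k)}(u)^{-1},\qquad
r_k(u)=R^{(k)}_{kk}(u).
\]
The series $r_k(u)=u^{-1}+\cdots$ is invertible, and its coefficients are
even elements of $\U_k$.

The next lemma is the familiar fact that functions of the generator matrix
transform like the matrix itself; cf. \cite{jg}.

\begin{lem}\label{lem:cov}
For $R=R^{(k)}(u)$ and $i,j,p,q\leq k$ we have
\begin{equation}\label{cov}
[E_{ij},R_{pq}]=\delta_{jp}R_{iq}
-(-1)^{(\ib+\jb)(\bar p+\jb)}\,\delta_{iq}R_{pj}.
\end{equation}
In particular, $r_k(u)$ commutes with $\U_{k-1}$, and
$[E_{ik},r_k(u)]=R_{ik}$ for $i<k$.
\end{lem}

\begin{proof}
Fix $i,j$ and put $\ve=\ib+\jb$. After multiplication by $s_p^{\ve}$,
relation \eqref{cov} becomes the $(p,q)$ entry of the equation $CR=RC$, where
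$C_{pq}=s_p^{\ve}\,(\delta_{pq}E_{ij}-\delta_{pj}\delta_{qi})$.
By \eqref{commrel}, relation \eqref{cov} holds with $\wh E^{(k)}$ in place of
$R$. So $C$ commutes with $\wh E^{(k)}$, and hence with $R$. For the last
statement take $p=q=k$.
\end{proof}

\section{A central product of quasideterminants}\label{sec:prod}

Define the shifts $a_i=1-i$ for $1\leq i\leq m$ and $a_{m+j}=j-m$ for
$1\leq j\leq n$. With $u=t^{-1}$, put
\begin{equation}\label{Qk}
Q_k(t)=\big|1+t\,(\wh E^{(k)}+a_k)\big|_{kk}=t\,r_k(u+a_k)^{-1}
\end{equation}
and
\begin{equation}\label{Q}
Q(t)=Q_1(t)\cdots Q_m(t)\,Q_{m+1}(t)^{-1}\cdots Q_N(t)^{-1}.
\end{equation}
These are power series in $t$ with constant term $1$. By
Lemma~\ref{lem:cov}, the coefficients of $Q_k(t)$ commute with those of
$Q_l(t)$ for $k\ne l$.

The following lemma is the main step. Fix $k<N$ and write $f=E_{k,k+1}$. Let
$b$ be the column with the entries $b_i=E_{i,k+1}$, $i=1,\dots,k$, and let
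$\eta(u)$ be the last entry of the column $R^{(k)}(u)\,b$.

\begin{lem}\label{lem:key}
We have
\begin{align}
[r_k(u),f]&=-s_k\,\eta(u)\,r_k(u),\label{key1}\\
[r_{k+1}(u),f]&=s_{k+1}\,\eta(u)\,r_{k+1}(u)
=s_{k+1}\,r_{k+1}(u)\,\eta(u+s_{k+1}).\label{key2}
\end{align}
\end{lem}

\begin{proof}
Write $X(u)=X^{(k)}(u)$ and $R(u)=R^{(k)}(u)$. By \eqref{commrel},
$[X_{ij}(u),f]=s_k\,\delta_{jk}\,b_i$. Take the bracket of the equation
$\sum_jX_{ij}(u)R_{jk}(u)=\delta_{ik}$ with $f$. Since $r_k(u)$ is even, the
Leibniz rule produces no signs, and we get
\[
\sum_{j=1}^k X_{ij}(u)\,[R_{jk}(u),f]=-s_k\,b_i\,r_k(u),\qquad i=1,\dots,k.
\]
Multiplying by $R(u)$ on the left and taking the last entry gives
\eqref{key1}.

Now put $r=r_{k+1}(u)$, $s=s_{k+1}$ and $w=rb-br$. By Lemma~\ref{lem:cov},
the last column of $R^{(k+1)}(u)$ consists of $-w$ followed by $r$. Its
product with each of the first $k$ rows of $X^{(k+1)}(u)$ is zero. This gives
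the first of the equations
\[
X(u)\,w=s\,b\,r,\qquad X(u+s)\,w=s\,r\,b,
\]
and the second follows by adding $sw$ to both sides. As $r$ commutes with
$\U_k$, we find that $w=s\,R(u)\,b\,r=s\,r\,R(u+s)\,b$. The last entry of
this identity is \eqref{key2}.
\end{proof}

\begin{thm}\label{thm:central}
The coefficients of $Q(t)$ are central in $\U$, and $\chi(Q(t))=e(t)$.
The coefficients of $Q_1(t),\dots,Q_N(t)$ generate a commutative algebra.
\end{thm}

\begin{proof}
We first show that $Q(t)$ commutes with $f=E_{k,k+1}$. The series $r_l(u)$
commutes with $f$ for $l<k$ by \eqref{commrel}, and for $l>k+1$ by
Lemma~\ref{lem:cov}. This leaves the product of the factors of \eqref{Q}
numbered $k$ and $k+1$. Set $v=u+a_{k+1}$.

If $k\ne m$, then $s_k=s_{k+1}=s$ and $u+a_k=v+s$. Up to a power of $t$, the
product is $r_{k+1}(v)\,r_k(v+s)$ or its inverse, and Lemma~\ref{lem:key}
gives
\[
[r_{k+1}(v)\,r_k(v+s),f]=(s-s)\,r_{k+1}(v)\,\eta(v+s)\,r_k(v+s)=0.
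\]
If $k=m$, then $u+a_k=v$. The product is $r_k(v)^{-1}r_{k+1}(v)$, and the
lemma gives
\[
[r_k(v)^{-1}r_{k+1}(v),f]
=(s_k+s_{k+1})\,r_k(v)^{-1}\,\eta(v)\,r_{k+1}(v)=0.
\]

Next, the coefficient of $u^{-p-1}$ in $r_l(u)$ is $(-1)^p$ times the sum of
the monomials $\wh E_{li_1}\wh E_{i_1i_2}\cdots\wh E_{i_{p-1}l}$ over all
paths of length $p$ from $l$ to $l$ in $\{1,\dots,l\}$. These monomials have
weight zero, so $Q(t)$ commutes with every $E_{ii}$. By \eqref{commrel}, the
map $E_{ij}\mapsto E_{ji}$ extends to an anti-automorphism of $\U$ in the
ordinary, ungraded sense. It sends the monomial of a closed path to that of
the reversed path. Hence it fixes each $r_l(u)$, and so it fixes $Q(t)$,
whose factors commute. Therefore $Q(t)$ commutes with $E_{k+1,k}$ as well.
The elements $E_{ii}$, $E_{k,k+1}$ and $E_{k+1,k}$ generate $\U$, and the
centrality follows.

Applying $\sum_iR^{(k)}_{ki}(u)X^{(k)}_{ik}(u)=1$ to the highest vector, we
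get $r_k(u)(u+s_k\la_k)\,\xi=\xi$. So $Q_k(t)$ multiplies $\xi$ by
$1+t\,(s_k\la_k+a_k)$, which equals $1+tx_k$ for $k\leq m$ and $1-ty_j$ for
$k=m+j$. Thus $\chi(Q(t))=e(t)$.

Finally, any coefficient of $Q_k(t)$ commutes with $Q(t)$ and with all
$Q_l(t)$, $l\ne k$. By \eqref{Q}, it also commutes with $Q_k(t)$.
\end{proof}

\section{Casimir elements}\label{sec:ce}

For $i=1,\dots,N$ put $A_i=s_i\,(\wh E^{(i)}+a_i)$. Explicitly,
$A_i=\wh E^{(i)}-i+1$ for $i\leq m$, and $A_{m+j}=-\wh E^{(m+j)}+m-j$. The
{\it noncommutative symmetric functions\/} of \cite{gkllrt} for the matrix
$A_i$ and the index $i$ are the coefficients of the series
\begin{equation}\label{ncsf}
\begin{aligned}
\sum_{k\geq0}\Lambda^{(i)}_k\,t^k&=|1+tA_i|_{ii},&\quad
\sum_{k\geq1}\Psi^{(i)}_k\,t^{k-1}
&=|1-tA_i|_{ii}\,\frac{d}{dt}\,|1-tA_i|_{ii}^{-1},\\
\sum_{k\geq0}S^{(i)}_k\,t^k&=|1-tA_i|_{ii}^{-1},&\quad
\sum_{k\geq1}\Phi^{(i)}_k\,t^{k-1}
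&=-\frac{d}{dt}\,\log|1-tA_i|_{ii}.
\end{aligned}
\end{equation}
Their expansions as sums over paths are given in
\cite[Proposition~7.20]{gkllrt}; we will not need them. We can now prove
\cite[Theorem~4.1]{mr}.

\begin{thm}\label{thm:casim}
For $k\geq1$ set
\begin{align*}
\Lambda_k&=\sum_{i_1+\cdots+i_N=k}\Lambda^{(1)}_{i_1}\cdots
\Lambda^{(m)}_{i_m}\,S^{(m+1)}_{i_{m+1}}\cdots S^{(N)}_{i_N},&
\Psi_k&=\sum_{i=1}^N s_i^{\,k-1}\,\Psi^{(i)}_k,\\
S_k&=\sum_{i_1+\cdots+i_N=k}S^{(1)}_{i_1}\cdots
S^{(m)}_{i_m}\,\Lambda^{(m+1)}_{i_{m+1}}\cdots\Lambda^{(N)}_{i_N},&
\Phi_k&=\sum_{i=1}^N s_i^{\,k-1}\,\Phi^{(i)}_k.
\end{align*}
Each of these four families lies in $\ZZ(\gl(m|n))$ and generates it. For all
$k$ we have $\Psi_k=\Phi_k$ and
\[
\chi(\Lambda_k)=e_k,\qquad \chi(S_k)=h_k,\qquad \chi(\Psi_k)=p_k.
\]
\end{thm}

\begin{proof}
Since $|1+tA_i|_{ii}=Q_i(s_it)$, all calculations take place over the
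commutative algebra of Theorem~\ref{thm:central}. In particular, both series
in the right column of \eqref{ncsf} equal $s_i\,Q_i'(-s_it)/Q_i(-s_it)$, so
that $\Psi_k=\Phi_k$. The definitions now read
\[
1+\sum_{k\geq1}\Lambda_k\,t^k=Q(t),\quad
1+\sum_{k\geq1}S_k\,t^k=Q(-t)^{-1},\quad
\sum_{k\geq1}\Psi_k\,t^{k-1}=\frac{Q'(-t)}{Q(-t)}.
\]
By Theorem~\ref{thm:central}, these series have central coefficients, and
their images under $\chi$ are the series \eqref{e} and \eqref{hp}. Each family
generates the center because its image generates the algebra of
supersymmetric polynomials.
\end{proof}

\begin{example}
For $\gl(1|1)$ both shifts vanish, and
\[
Q_1(t)=1+tE_{11},\qquad
Q_2(t)=1-tE_{22}+t^2E_{21}(1+tE_{11})^{-1}E_{12}.
\]
This gives $\Psi_1=E_{11}+E_{22}$ and
$\Psi_2=E_{11}^2-E_{22}^2+2E_{21}E_{12}$.
\end{example}

\section{The quantum Berezinian}\label{sec:qber}

In this section we omit the superscript $(N)$ and write $u_k=u+a_k$, where
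$u=t^{-1}$. We have $1+t\,(\wh E+a_k)=t\,X(u_k)$, so Nazarov's {\it quantum
Berezinian\/}, in the normalization of \cite{mr}, is
\begin{multline*}
B(t)=t^{m-n}\sum_{\sigma\in\Sym_m}\sgn\sigma\;
X_{\sigma(1),1}(u_1)\cdots X_{\sigma(m),m}(u_m)\\
\times\sum_{\tau\in\Sym_n}\sgn\tau\;
R_{m+1,m+\tau(1)}(u_{m+1})\cdots R_{N,m+\tau(n)}(u_N).
\end{multline*}
We use exterior variables, as is customary for Capelli identities \cite{u}
and Manin matrices \cite{cfr}. Let $\theta_1,\dots,\theta_N$ be generators of
an exterior algebra which commute with all elements of $\U$. Put
\[
\omega_j(u)=\sum_{i\leq m}\theta_i\,X_{ij}(u)\quad(j\leq m),\qquad
\rho_i(u)=\sum_{j>m}\theta_j\,R_{ij}(u)\quad(i>m).
\]
Then
\begin{equation}\label{wedge}
\omega_1(u_1)\cdots\omega_m(u_m)\,\rho_{m+1}(u_{m+1})\cdots\rho_N(u_N)
=t^{n-m}B(t)\,\theta_1\cdots\theta_N.
\end{equation}
The next lemma is a form of the known Manin property of the generator matrix
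and its inverse; cf. \cite{cfr,mra}. We verify it directly.

\begin{lem}\label{lem:skew}
The product $\omega_j(u)\,\omega_l(u-1)$ is skew-symmetric in $j,l$, and the
product $\rho_i(u)\,\rho_k(u+1)$ is skew-symmetric in $i,k$.
\end{lem}

\begin{proof}
Let $i,j,k,l\leq m$, and write $X=X(u)$, $Y=X(u-1)$. Both $[X_{ij},Y_{kl}]$
and $X_{kj}Y_{il}-Y_{kj}X_{il}$ equal $\delta_{kj}X_{il}-\delta_{il}X_{kj}$.
So the coefficient of $\theta_i\theta_k$, $i<k$, in the first product is
\[
X_{ij}Y_{kl}-X_{kj}Y_{il}=Y_{kl}X_{ij}-Y_{kj}X_{il},
\]
which is skew-symmetric in $j,l$.

Now let $i,j,k,l>m$, and write $R=R(u)$, $T=R(u+1)$, so that $RT=TR=R-T$.
The series $T_{kl}$ is even, and Lemma~\ref{lem:cov} gives
$[X_{pq},T_{kl}]=\delta_{pl}T_{kq}-\delta_{qk}T_{pl}$ for all $p,q\leq N$.
Hence
\begin{align*}
[R_{ij},T_{kl}]&=-\sum_{p,q}R_{ip}\,[X_{pq},T_{kl}]\,R_{qj}\\
&=(RT)_{il}R_{kj}-R_{il}(TR)_{kj}=R_{il}T_{kj}-T_{il}R_{kj}.
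\end{align*}
So the coefficient of $\theta_j\theta_l$, $j<l$, in the second product is
\[
R_{ij}T_{kl}-R_{il}T_{kj}=T_{kl}R_{ij}-T_{il}R_{kj},
\]
which is skew-symmetric in $i,k$.
\end{proof}

The following statement contains \cite[Theorem~3.1]{mr}.

\begin{thm}\label{thm:decomp}
The series $B(t)$ equals the product \eqref{Q} of pairwise commuting factors.
In particular, its coefficients are central and $\chi(B(t))=e(t)$.
\end{thm}

\begin{proof}
Let $G(u)$ be the upper unitriangular matrix with the entries
$G_{jk}(u)=R^{(k)}_{jk}(u)\,r_k(u)^{-1}$ for $j\leq k$. By the definition of
$R^{(k)}(u)$, the matrix $L(u)=X(u)\,G(u)$ is lower triangular with the
diagonal entries $r_k(u)^{-1}$. Hence $L(u)^{-1}=G(u)^{-1}R(u)$ is lower
triangular with the diagonal entries $r_k(u)$. By Lemma~\ref{lem:skew},
\begin{alignat*}{2}
\omega_1(u_1)\cdots\omega_{k-1}(u_{k-1})\,\omega_j(u_k)&=0
\qquad&&\text{for}\quad j<k\leq m,\\
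\rho_i(u_k)\,\rho_{k+1}(u_{k+1})\cdots\rho_N(u_N)&=0
\qquad&&\text{for}\quad i>k>m.
\end{alignat*}
Therefore the product \eqref{wedge} is unchanged by the following
replacements of its $k$-th factor, made in the indicated order, with all
series evaluated at $u_k$:
\begin{alignat*}{2}
\omega_k&\mapsto\omega_k+\sum_{j<k}\omega_j\,G_{jk}
=\sum_{i=k}^m\theta_i\,L_{ik},&&k=m,\dots,1,\\
\rho_k&\mapsto\rho_k+\sum_{i>k}(G^{-1})_{ki}\,\rho_i
=\sum_{j=m+1}^k\theta_j\,(L^{-1})_{kj},\qquad&&k=m+1,\dots,N.
\end{alignat*}
By triangularity, only the diagonal terms contribute to the new product. So
\[
t^{n-m}B(t)=r_1(u_1)^{-1}\cdots r_m(u_m)^{-1}\,
r_{m+1}(u_{m+1})\cdots r_N(u_N),
\]
and $B(t)=Q(t)$ by \eqref{Qk}. The remaining statements follow from
Theorem~\ref{thm:central}.
\end{proof}

\end{document}
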